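\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\wto}{\rightharpoonup}

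\begin{document}

\title{Evolution inclusions of second order without viscosity: a sharp existence theorem with applications in elasto-plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global existence is proven for second-order evolution inclusions with a convex, state-dependent dissipation potential on which no growth or coercivity condition is imposed. The potential may be rate-independent and may take the value $+\infty$. Its dependence on the state is measured by two interpolation exponents $\alpha,\beta\in(0,1)$. If $\alpha+\beta\le1$, solutions exist for all admissible data of finite energy, are continuous in the energy space, and satisfy an energy-dissipation balance at all times. The semi-implicit time discretization and the vanishing viscosity approximation converge strongly along subsequences. If $\alpha+\beta>1$, even local existence fails in general. As an application, the inviscid \textsc{Rajagopal--Roub\'{\i}\v{c}ek} model for shape-memory alloys is solved with second-gradient capillarity, a case that lies on the critical line.
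\end{abstract}

\noindent\textbf{Keywords} Evolution inclusion of second order $\cdot$ State-dependent dissipation $\cdot$ Rate-independent dissipation $\cdot$ Energy-dissipation balance $\cdot$ Vanishing viscosity $\cdot$ Nonexistence $\cdot$ Shape-memory alloys

\section{Introduction}
\subsection{Problem setting}

Given \textsc{Hilbert} spaces $U\subset H$, we study the problem
\begin{align}\label{eq:P}
\begin{cases}
u''(t)+\partial\Psi_{u(t)}(u'(t))+\rD\cE(u(t))+B(u(t),u'(t))\ni f(t),\quad t\in(0,T),\\
u(0)=u_0,\quad u'(0)=v_0.
\end{cases}
\end{align}
The energy $\cE$ has the leading part $\frac12\|u\|_U^2$, the potential $\Psi_u$ is convex, and $B$ is a perturbation of lower order. The abstract existence theory for \eqref{eq:P} relies on viscosity, that is, on superlinear growth of $\Psi_u$ on a space $V$, which forces $u'$ to take values in $V$. Dry friction and plasticity have no such growth. The velocity is then known to lie only in $H$, where $\Psi_u$ is in general not defined.

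We show that viscosity can be dispensed with, and we determine the condition that replaces it. In its simplest form, the condition reads
\begin{align}\label{eq:model}
|\Psi_u(v)-\Psi_{\tilde u}(v)|\le L\,\|u-\tilde u\|_{[H,U]_\alpha}\|v\|_{[H,U]_\beta},\qquad \alpha,\beta\in(0,1).
\end{align}
Condition \eqref{eq:model} guarantees solvability if and only if $\alpha+\beta\le1$. The constant $L$ need not be small, even when $\alpha+\beta=1$.

\subsection{Illustrative examples}

1. The martensitic transformation in shape-memory alloys is modelled in \cite{RR03} by
\begin{align}\label{eq:SMA}
\begin{split}
\rho\,\partial_{tt}u+\nu(-\Delta)^l\partial_tu-\nabla\cdot(\sigma_p+\varphi'(\nabla u))+\mu(-\Delta)^mu=\mathbf f,\\
\sigma_p\in\mathrm{Sgn}\big(\partial_t\lambda(\nabla u)\big)\,\lambda'(\nabla u),
\end{split}
\end{align}
where $\varphi$ is a multi-well energy and $\lambda$ is a phase indicator. The hysteresis of these materials is rate-independent, so one would like to take $\nu=0$. Here $\alpha=\beta=1/m$, and the usual capillarity $m=2$ is critical.

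\medskip\noindent
2. More generally, let $\sigma_p$ obey the normality rule for a convex yield set $\sC(\nabla u)$ that depends on the strain in a \textsc{Lipschitz} manner. We prove that for $\nu=0$ this whole class of problems is solvable if and only if $m\ge2$.

\subsection{Literature review}

The theory of second-order equations with nonlinear damping begins with \textsc{Lions} and \textsc{Strauss} \cite{LS65}. It was extended in \cite{ET11,EST15} under two-sided growth conditions. If $\Psi$ does not depend on the state, coercivity is unnecessary, because the problem is monotone. See \textsc{Br\'ezis} \cite{Bre72}, \textsc{Duvaut} and \textsc{Lions} \cite{DL76}, and also \cite{Bac22}. State dependence destroys this structure.

The closest work is that of \textsc{Bacho} \cite{Bac23}, who solved \eqref{eq:P} for state-dependent potentials with two-sided growth of order $q>1$. His solutions are weakly continuous in the energy space and, unless $V\hookrightarrow U$, are shown to satisfy the energy-dissipation balance only for almost every time. He points out that the inviscid version of \eqref{eq:SMA} is beyond this theory. Inertial systems with time-dependent dry friction are treated in finite dimensions in \cite{GR21}, and infinite-dimensional systems with inertia and viscosity in \cite{RSS23}. A two-dimensional elastic problem with slip-dependent boundary friction is solved in \cite{INW03}. Without inertia, \textsc{Lipschitz} dependence of the yield set on the state requires a smallness condition \cite{KM98}. We refer to \cite{MR15} for the general background.

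For \eqref{eq:SMA}, weak solutions were found in \cite{PR02} when $l=m=2$ and $\nu>0$, and in \cite{Bac23} when $l\ge1$, $m\ge2$ and $\nu>0$. Without viscosity, \cite{RR03} provides very weak solutions for $m\ge3$; see the account in \cite{Bac23}, and \cite{AGR03} for a related model. The contributions of this article are the following.
\begin{itemize}
\item We solve \eqref{eq:P} with no growth condition on $\Psi_u$. The solutions are strongly continuous, and the energy-dissipation balance holds at all times.
\item We prove strong convergence of the time discretization and of the vanishing viscosity approximation.
\item We show that the range $\alpha+\beta\le1$ is optimal.
\item We solve \eqref{eq:SMA} for $\nu=0$ and every $m\ge2$, with energy equality and with the flow rule in a local form.
\end{itemize}

Several tools are borrowed. The time discretization is a variant of the one in \cite{Bac23}. Lemma \ref{le:Jensen} is a one-sided relative of the sewing lemma \cite{Gub04,FP06} and of the lemma of \textsc{de Bruijn} and \textsc{Erd\H{o}s} on nearly subadditive sequences \cite{dBE52}. The chain rule uses time averaging as in \cite{Str66,ET11} and a commutator estimate in the spirit of \cite{CET94}. The new point is that the dissipation, although not weakly lower semicontinuous, is so up to the time integral of the energy defect. This loss can be absorbed by \textsc{Gronwall}'s lemma.

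\subsection{Organization of the paper}

Section \ref{se:main} contains the assumptions, the notion of solution and the two main theorems. These are proven in Section \ref{se:proof} and applied in Section \ref{se:app}. The Appendix contains an interpolation estimate and compares our solutions with the usual ones.

\subsection{Notation and preliminaries}

We write $\partial$ for the convex subdifferential, $\rD$ for the \textsc{Fr\'echet} derivative, and $\rC_w$ for weakly continuous functions. The \emph{constant extension} of a function $u$ on $[s,t]$ equals $u(s)$ to the left of $s$ and $u(t)$ to the right of $t$. For a function $w$ on $\R$ and a seminorm $\|\cdot\|_X$, we set
\begin{align*}
\partial^hw(r):=\frac{w(r+h)-w(r-h)}{2h},\qquad
\varpi_X(w,h)^2:=\sup_{|k|\le h}\int_\R\|w(r+k)-w(r)\|_X^2\dd r .
\end{align*}
The letter $C$ denotes constants that may change from line to line.

\section{Assumptions and the main results}\label{se:main}
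\subsection{Function space setting}

Let $(U,\|\cdot\|)$ and $(H,|\cdot|,(\cdot,\cdot))$ be real separable \textsc{Hilbert} spaces such that $U$ is densely and compactly embedded in $H\cong H^*\subset U^*$. Let $A:U\to U^*$ be the \textsc{Riesz} isomorphism. We fix $\alpha,\beta\in(0,1)$ and two seminorms on $U$ with
\begin{align}\label{eq:XY}
\|w\|_X\le C|w|^{1-\alpha}\|w\|^\alpha,\qquad \|w\|_Y\le C|w|^{1-\beta}\|w\|^\beta .
\end{align}
Weakly convergent sequences in $U$ therefore converge in $H$ and in both seminorms. The curves of finite energy on $[s,t]$ form the space
\begin{align*}
\cV(s,t):=\rW^{1,\infty}(s,t;H)\cap\rL^\infty(s,t;U)\subset\rC_w([s,t];U).
\end{align*}
We call $u\in\cV(s,t)$ \emph{bounded by $R$} if $\|u\|\le R$ and $|u'|\le R$ almost everywhere.

\subsection{Assumptions on the functionals and operators}

We assume that there are $\gamma\in(0,1]$ and constants $L_R$, $R>0$, with the following properties.
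\begin{enumerate}[leftmargin=4em]
\item[(2.$\Psi$a)] \textbf{Dissipation potential.} For every $u\in U$, the functional $\Psi_u:U\to[0,+\infty]$ is convex and lower semicontinuous, and $\Psi_u(0)=0$.
\item[(2.$\Psi$b)] \textbf{Dependence on the state.} For $\|u\|,\|\tilde u\|\le R$ and $v\in U$,
\begin{align*}
\Psi_{\tilde u}(v)\le(1+L_R|u-\tilde u|^\gamma)\Psi_u(v)+L_R\|u-\tilde u\|_X\|v\|_Y .
\end{align*}
\item[(2.E)] \textbf{Energy.} We have $\cE=\frac12\|\cdot\|^2+\cE^2$ with $0\le\cE^2\in\rC^1(U)$. For $\|u\|,\|\tilde u\|\le R$ and $v\in U$,
\begin{align*}
|\langle\rD\cE^2(u)-\rD\cE^2(\tilde u),v\rangle|\le L_R\|u-\tilde u\|_X\|v\|_Y .
\end{align*}
The total energy is denoted by $\cH(u,v):=\frac12|v|^2+\cE(u)$.
\item[(2.B)] \textbf{Perturbation.} The map $B:U\times H\to H$ is \textsc{Lipschitz} continuous on bounded sets, and $|B(u,v)|^2\le C_B(1+\cH(u,v))$.
\item[(2.f)] \textbf{External force.} We have $f\in\rL^2(0,T;H)$.
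\end{enumerate}

\begin{rem}\label{re:basic}
i) By (2.$\Psi$b), the convex set $K:=\{v\in U:\Psi_u(v)<\infty\}$ does not depend on $u$. We write $\overline K$ for its closure in $H$. Moreover, $(u,v)\mapsto\Psi_u(v)$ is sequentially weakly lower semicontinuous on $U\times U$.

ii) By (2.E), $\rD\cE^2$ is \textsc{Lipschitz} continuous on bounded sets and maps weakly convergent sequences to strongly convergent ones. For $\|u\|,\|\tilde u\|\le R$,
\begin{align}\label{eq:Taylor}
|\cE^2(\tilde u)-\cE^2(u)-\langle\rD\cE^2(u),\tilde u-u\rangle|\le L_R\|\tilde u-u\|_X\|\tilde u-u\|_Y .
\end{align}
In particular, $\cE^2$ is sequentially weakly continuous.
\end{rem}

\subsection{Discussion of the assumptions}

The factor in front of $\Psi_u(v)$ in (2.$\Psi$b) admits state-dependent viscosities of arbitrary growth. A typical example on $U=\rH^2_0(\Omega)$, $H=\rL^2(\Omega)$, with $\Omega\subset\R^d$ bounded and $d\le3$, is
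\begin{align*}
\Psi_u(v)=\int_\Omega\big(g_1(u)\Phi(\nabla v)+g_2(\nabla u)|\nabla v|\big)\dd x .
\end{align*}
Here $g_1>0$ and $g_2\ge0$ are \textsc{Lipschitz} functions, and $\Phi:\R^d\to[0,+\infty]$ is any convex, lower semicontinuous function with $\Phi(0)=0$, possibly $\Phi\equiv0$. One takes $\|w\|_X=\|w\|_Y=\|\nabla w\|_{\rL^2}$, $\alpha=\beta=\frac12$ and $\gamma=1-d/4$. For $U\subset\rH^1(\Omega)$ on a \textsc{Lipschitz} domain, the $\rL^2$-norm of the trace also satisfies \eqref{eq:XY} with exponent $\frac12$.

Our assumptions do not contain those of \cite{Bac23}. In the presence of viscosity, that work allows a merely continuous dependence on the state, as well as more general lower-order terms.

\subsection{Notion of solution}

Let $u\in\cV(s,t)$, and let $w$ be its constant extension. The \emph{dissipation} along $u$ is
\begin{align}\label{eq:D}
\cD_{s,t}(u):=\liminf_{h\searrow0}J(w,h),\qquad J(w,h):=\int_\R\Psi_{w(r)}(\partial^hw(r))\dd r .
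\end{align}
For $\alpha+\beta\le1$, we shall see that the limit exists, and that it equals $\int_s^t\Psi_u(u')\dd r$ if $u'\in\rL^1(s,t;U)$. Given $g\in\rL^2(s,t;H)$ and $p=(p_s,p_t)\in H\times H$, we define for $v\in\cV(s,t)$
\begin{align}
\ell_{s,t}(u,g,p;v)&:=(p_s,v(s))-(p_t,v(t))+\int_s^t\big((u',v')-\langle\rD\cE(u),v\rangle+(g,v)\big)\dd r,\label{eq:ell}\\
\cD^*_{s,t}(u,g,p)&:=\sup_{v\in\cV(s,t)}\Big\{\ell_{s,t}(u,g,p;v)-\int_s^t\Psi_u(v)\dd r\Big\}\ \ge0 .\label{eq:Dstar}
\end{align}
For $p=(u'(s),u'(t))$, the functional $\ell_{s,t}$ is the weak form of the dissipative force $\eta=g-u''-\rD\cE(u)$, and $\cD^*_{s,t}$ is the weak form of $\int_s^t\Psi_u^*(\eta)\dd r$.

\begin{defn}\label{def:sol}
A curve $u\in\cV(0,T)$ with $u'\in\rC_w([0,T];H)$, $u(0)=u_0$ and $u'(0)=v_0$ is a \emph{solution} of \eqref{eq:P} if, for all $0\le s<t\le T$,
\begin{align}\label{eq:EDB}
\cH(u(t),u'(t))+\cD_{s,t}(u)+\cD^*_{s,t}(u,g,p)=\cH(u(s),u'(s))+\int_s^t(g,u')\dd r,
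\end{align}
where $g=f-B(u,u')$ and $p=(u'(s),u'(t))$.
\end{defn}

This is the energy-dissipation balance of \cite{Bac23}, written so that $u'$ need not lie in the domain of $\Psi_u$. The next proposition, which is proven in the Appendix, shows that it encodes the inclusion.

\begin{prop}\label{pr:consistent}
Let $u\in\cV(0,T)$ satisfy $u'\in\rC_w([0,T];H)$ and the initial conditions, and let $g=f-B(u,u')$.
\begin{itemize}
\item[i)] Let every $\Psi_u$ be finite and positively $1$-homogeneous, and let $u$ be a solution. Then $\eta:=g-u''-\rD\cE(u)$ belongs to $\rL^\infty(0,T;U^*)$, we have $\eta\in\partial\Psi_u(0)$ a.e., and the term $\cD^*_{s,t}$ in \eqref{eq:EDB} vanishes. If $\alpha+\beta\le1$ and $u'\in\rL^1(s,t;U)$, then $\eta\in\partial\Psi_u(u')$ a.e.\ in $(s,t)$.
\item[ii)] Let $\alpha+\beta\le1$ and $q>1$. Let $V\hookrightarrow H$ be a separable reflexive \textsc{Banach} space in which $U\cap V$ is dense, and let $K=U\cap V$. Assume that $\Psi_u|_K$ extends to a convex functional on $V$ with $c\|v\|_V^q-C\le\Psi_u(v)\le C(1+\|v\|_V^q)$, where $c>0$ and $C$ are uniform for bounded $u$. Then $u$ is a solution if and only if $u'\in\rL^q(0,T;V)$ and there is $\eta\in\rL^{q^*}(0,T;V^*)$, $q^*=q/(q-1)$, with
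\begin{align*}
u''+\eta+\rD\cE(u)=g\ \text{ in }U^*+V^*,\qquad\eta\in\partial\Psi_u(u')\ \text{ in }V^*,\qquad\text{a.e.\ in }(0,T).
\end{align*}
\end{itemize}
\end{prop}

\subsection{Statement of the main results}

\begin{thm}[Existence and strong convergence]\label{th:main}
Let $\alpha+\beta\le1$, and assume \textnormal{(2.$\Psi$a), (2.$\Psi$b), (2.E), (2.B)} and \textnormal{(2.f)}. Let $u_0\in U$ and $v_0\in\overline K$.
\begin{itemize}
\item[i)] Problem \eqref{eq:P} has a solution. Every solution belongs to $\rC([0,T];U)\cap\rC^1([0,T];H)$.
\item[ii)] Every vanishing sequence of step sizes has a subsequence along which the iterates of the scheme \eqref{eq:scheme} satisfy
\begin{align*}
\max_k\big(\|U^k-u(k\tau)\|+|V^k-u'(k\tau)|\big)\to0
\end{align*}
for some solution $u$.
\item[iii)] Let $\Psi^n$ satisfy \textnormal{(2.$\Psi$a)}, \textnormal{(2.$\Psi$b)} and $\Psi_u\le\Psi^n_u\le\Psi_u+\nu_n\|\cdot\|^2$ with $\nu_n\to0$. Let $u_n$ be solutions for $\Psi^n$ whose initial data converge to $(u_0,v_0)$ in $U\times H$. Then a subsequence converges in $\rC([0,T];U)\cap\rC^1([0,T];H)$ to a solution of \eqref{eq:P}.
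\end{itemize}
\end{thm}

\begin{thm}[Optimality]\label{th:sharp}
Let $\alpha,\beta\in(0,1)$ with $\alpha+\beta>1$. There are spaces $U\subset H$, a finite and $1$-homogeneous potential satisfying \textnormal{(2.$\Psi$a)} and \eqref{eq:model}, and data $(u_0,v_0)\in U\times H$ such that \eqref{eq:P} with $\cE^2=0$, $B=0$ and $f=0$ has no solution for any $T>0$.
\end{thm}

The proof shows that this failure does not depend on how the dissipation of a rough curve is defined. We make no claim about uniqueness, nor about the endpoints $(\alpha,\beta)=(1,0)$ and $(0,1)$.

\section{Proof of the main results}\label{se:proof}

The proof of Theorem \ref{th:main} has four steps.
\begin{itemize}
\item[\textbf{1)}] We prove an approximate \textsc{Jensen} inequality for $\cD$ and deduce lower semicontinuity up to the energy defect.
\item[\textbf{2)}] We prove a chain rule for arbitrary curves of finite energy.
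\item[\textbf{3)}] We construct approximate solutions.
\item[\textbf{4)}] We show that their energy defect satisfies a linear \textsc{Gronwall} inequality, and so vanishes.
\end{itemize}
Until Section \ref{su:sharp}, we assume $\alpha+\beta\le1$. After increasing $\beta$ and rescaling the seminorms, we may suppose that $\beta=1-\alpha$ and that $C=1$ in \eqref{eq:XY}. Then $\|w\|_X\|w\|_Y\le|w|\,\|w\|$.

\subsection{Dissipation along curves of finite energy}

For a function $w:\R\to U$, we put
\begin{align*}
\varpi(w,h):=\varpi_X(w,h)\,\varpi_Y(w,h),\qquad\cR(w,h):=\int_0^{3h/2}\frac{\varpi(w,r)}{r^2}\dd r .
\end{align*}
Since $\varpi(w,\cdot)$ is nondecreasing, we have
\begin{align}\label{eq:Rinc}
\cR(w,h)-\cR(w,2h/3)\ge\frac{\varpi(w,h)}{3h}.
\end{align}

\begin{lem}[Time regularity]\label{le:reg}
Let $u_n,u\in\cV(0,T)$ be bounded by $R$, with $u_n\to u$ in $\rC([0,T];H)$. Let $s_n\to s$ and $t_n\to t$ in $[0,T]$, where $s<t$. Denote by $w_n$ and $w$ the constant extensions of $u_n|_{[s_n,t_n]}$ and $u|_{[s,t]}$. Then, with a constant $C_\alpha$ depending only on $\alpha$,
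\begin{align*}
\limsup_{h\to0}\limsup_{n\to\infty}\cR(w_n,h)\le C_\alpha\Delta,\qquad
\Delta:=\limsup_{n\to\infty}\int_s^t\big(|u_n'-u'|^2+\|u_n-u\|^2\big)\dd r .
\end{align*}
In particular, $\cR(w,h)\to0$ and $\varpi(w,h)=o(h)$ as $h\to0$.
\end{lem}

\begin{proof}
We have $\cR(\cdot,h)\le N(\cdot,3h/2)^2$ for the seminorm given by
\begin{align}\label{eq:N}
N(y,h)^2:=\int_0^h\Big(\frac{\varpi_X(y,r)^2}{r^{2-2\alpha}}+\frac{\varpi_Y(y,r)^2}{r^{2\alpha}}\Big)\frac{\mathrm dr}{r}.
\end{align}
Fix $\varepsilon>0$ and a smooth function $0\le\chi\le1$ which equals $1$ on $[s-\varepsilon,t+\varepsilon]$ and is supported in $[s-2\varepsilon,t+2\varepsilon]$. We split
\begin{align*}
w_n=\chi w+(1-\chi)w_n+\chi(w_n-w).
\end{align*}
By Lemma \ref{le:Besov}, $N(\chi w,\infty)$ is finite, so $N(\chi w,h)\to0$ as $h\to0$.

For large $n$, the derivative of $(1-\chi)w_n$ is $-\chi'w_n$, which is bounded in $\rL^2(\R;U)$. Both moduli of this function are thus at most $C_\varepsilon r$. Hence $N((1-\chi)w_n,h)\le C_\varepsilon(h^\alpha+h^{1-\alpha})$.

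Finally, $w_n\to w$ uniformly in $H$. We have $w_n-w=u_n-u$ on the support of $\chi$, apart from a set of measure $4\varepsilon+o(1)$. Lemma \ref{le:Besov} therefore gives
\begin{align*}
\limsup_{n\to\infty}N(\chi(w_n-w),\infty)^2\le C_\alpha(\Delta+CR^2\varepsilon).
\end{align*}
Let $n\to\infty$, then $h\to0$, then $\varepsilon\to0$. The last assertion follows by taking a constant sequence and using \eqref{eq:Rinc}.
\end{proof}

\begin{lem}[Approximate \textsc{Jensen} inequality]\label{le:Jensen}
Let $u\in\cV(s,t)$ be bounded by $R$, let $w$ be its constant extension, and let $L=L_R$. There is a constant $c$, depending only on $L$, $R$ and $\gamma$, such that
\begin{align}\label{eq:Jensen}
J(w,h)\le e^{ch^\gamma}\big(\cD_{s,t}(u)+6L\,\cR(w,h)\big)\quad\text{for all }h>0.
\end{align}
Consequently, the limit in \eqref{eq:D} exists in $[0,+\infty]$. If $u'\in\rL^1(s,t;U)$, it equals $\int_s^t\Psi_u(u')\dd r$.
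\end{lem}

\begin{proof}
We omit the argument $w$ of $J$, $\varpi$ and $\cR$. For $x=h+k$ with $h,k>0$,
\begin{align*}
x\,\partial^xw(r)=h\,\partial^hw(r-k)+k\,\partial^kw(r+h).
\end{align*}
We apply the convex functional $\Psi_{w(r)}$ and use (2.$\Psi$b) to replace the state $w(r)$ by $w(r-k)$ and $w(r+h)$, respectively. Integration over $r$ and the \textsc{Cauchy--Schwarz} inequality yield
\begin{align}\label{eq:subadd}
J(x)\le(1+LR^\gamma x^\gamma)\Big(\frac hxJ(h)+\frac kxJ(k)\Big)+2L\frac{\varpi(x)}{x}.
\end{align}
Let $c:=LR^\gamma/(1-(2/3)^\gamma)$. We claim that for all $k>0$ and integers $M\ge1$,
\begin{align}\label{eq:ind}
J(Mk)\le e^{c(Mk)^\gamma}\big(J(k)+6L\,\cR(Mk)\big).
\end{align}
This is clear for $M=1$. For $M\ge2$, both $\lfloor M/2\rfloor$ and $\lceil M/2\rceil$ are at most $2M/3$. With $x=Mk$, inequality \eqref{eq:subadd} and the induction hypothesis give
\begin{align*}
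J(x)\le e^{cx^\gamma}\big(J(k)+6L\,\cR(2x/3)\big)+2L\,\varpi(x)/x .
\end{align*}
Now \eqref{eq:Rinc} proves \eqref{eq:ind}.

Choose $k_i\to0$ with $J(k_i)\to\cD_{s,t}(u)$, and let $M_i=\lfloor h/k_i\rfloor$. Then $\partial^{M_ik_i}w(r)\wto\partial^hw(r)$ in $U$ for every $r$. \textsc{Fatou}'s lemma and \eqref{eq:ind} imply \eqref{eq:Jensen}. Since $\cR(h)\to0$, we get $\limsup_{h\to0}J(h)\le\cD_{s,t}(u)$.

Let $u'\in\rL^1(s,t;U)$. Then $\partial^hw\to w'$ a.e.\ in $U$, so $\cD_{s,t}(u)\ge\int_s^t\Psi_u(u')\dd r$. For the converse, note that $\|w(r)-w(\sigma)\|_X\le Ch^{1-\alpha}$ if $|r-\sigma|\le h$. The classical \textsc{Jensen} inequality and (2.$\Psi$b) then give
\begin{align*}
J(h)\le(1+Ch^\gamma)\int_s^t\Psi_u(u')\dd r+Ch^{1-\alpha}\int_s^t\|u'\|\dd r .\qquad\qedhere
\end{align*}
\end{proof}

\begin{lem}[Lower semicontinuity up to the defect]\label{le:lsc}
In the situation of Lemma \ref{le:reg},
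\begin{align*}
\cD_{s,t}(u)\le\liminf_{n\to\infty}\cD_{s_n,t_n}(u_n)+6L_RC_\alpha\Delta .
\end{align*}
\end{lem}

\begin{proof}
We have $w_n(r)\wto w(r)$ in $U$ for every $r$. By Remark \ref{re:basic} i), \textsc{Fatou}'s lemma and \eqref{eq:Jensen},
\begin{align*}
J(w,h)\le\liminf_{n\to\infty}J(w_n,h)\le e^{ch^\gamma}\Big(\liminf_{n\to\infty}\cD_{s_n,t_n}(u_n)+6L_R\limsup_{n\to\infty}\cR(w_n,h)\Big).
\end{align*}
Let $h\to0$ and apply Lemma \ref{le:reg}.
\end{proof}

The defect term cannot be omitted; see Remark \ref{re:area}.

\subsection{Chain rule}

The weak limit of approximate solutions is not known at first to have a weakly continuous velocity. We therefore formulate the chain rule without this assumption.

\begin{lem}[Chain rule]\label{le:chain}
Let $u\in\cV(s,t)$ have the constant extension $w$, and let $g\in\rL^2(s,t;H)$. Let $h_i\searrow0$ be such that
\begin{align*}
\frac{u(s+h_i)-u(s)}{h_i}\wto q_s,\qquad\frac{u(t)-u(t-h_i)}{h_i}\wto q_t\qquad\text{in }H,
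\end{align*}
and put $q=(q_s,q_t)$. Then
\begin{align}\label{eq:chain1}
\lim_{i\to\infty}\ell_{s,t}(u,g,q;\partial^{h_i}w)=W:=\cH(u(s),q_s)-\cH(u(t),q_t)+\int_s^t(g,u')\dd r .
\end{align}
Moreover, for all $p=(p_s,p_t)\in H\times H$ and $z_s,z_t\in\overline K$,
\begin{align}\label{eq:chain2}
\cD_{s,t}(u)+\cD^*_{s,t}(u,g,p)\ge W+(p_s-q_s,z_s)-(p_t-q_t,z_t).
\end{align}
\end{lem}

\begin{proof}
Write $h=h_i$ and $v_i=\partial^hw$. Then $v_i(s)\wto\frac12q_s$ and $v_i(t)\wto\frac12q_t$ in $H$, and $v_i\to u'$ in $\rL^2(s,t;H)$. Since $\partial^h$ is antisymmetric and $w'=0$ outside $[s,t]$, we have $\int_s^t(u',v_i')\dd r=0$. By the symmetry of $A$ and the weak continuity of $u$,
\begin{align*}
\int_s^t\langle Au,v_i\rangle\dd r&=\frac1{2h}\int_{t-h}^t\langle Au(r),u(t)\rangle\dd r-\frac1{2h}\int_s^{s+h}\langle Au(r),u(s)\rangle\dd r\\
&\to\frac12\|u(t)\|^2-\frac12\|u(s)\|^2 .
\end{align*}
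By \eqref{eq:Taylor} and Lemma \ref{le:reg},
\begin{align*}
\Big|\int_s^t\langle\rD\cE^2(u),v_i\rangle\dd r-\int_s^t\partial^h(\cE^2\circ w)\dd r\Big|\le C\frac{\varpi(w,h)}h\to0 .
\end{align*}
The second integral tends to $\cE^2(u(t))-\cE^2(u(s))$, because $\cE^2\circ w$ is continuous. This proves \eqref{eq:chain1}. Since $\int_s^t\Psi_u(v_i)\dd r\le J(w,h_i)\to\cD_{s,t}(u)$, it follows that
\begin{align}\label{eq:chain3}
\cD_{s,t}(u)+\cD^*_{s,t}(u,g,q)\ge W .
\end{align}

Next, let $z_s,z_t\in K$, and let $v\in\cV(s,t)$ with $\int_s^t\Psi_u(v)\dd r<\infty$. Define
\begin{align*}
\chi_i^s(r)&=\Big(1-\frac{r-s}{h_i}\Big)_+,\qquad\chi_i^t(r)=\Big(1-\frac{t-r}{h_i}\Big)_+,\\
v^i&=v+\chi_i^s(z_s-v)+\chi_i^t(z_t-v).
\end{align*}
By convexity, $\limsup_i\int_s^t\Psi_u(v^i)\dd r\le\int_s^t\Psi_u(v)\dd r$. Furthermore, $v^i(s)=z_s$, $v^i(t)=z_t$, and
\begin{align*}
\int_s^t(u',(v^i)')\dd r\to\int_s^t(u',v')\dd r-(q_s,z_s-v(s))+(q_t,z_t-v(t)).
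\end{align*}
Hence
\begin{align*}
\ell_{s,t}(u,g,p;v^i)\to\ell_{s,t}(u,g,q;v)+(p_s-q_s,z_s)-(p_t-q_t,z_t).
\end{align*}
Taking the supremum over $v$ and using \eqref{eq:chain3}, we obtain \eqref{eq:chain2} for $z_s,z_t\in K$. It extends to $\overline K$ by continuity.
\end{proof}

\subsection{Variational approximation scheme and a priori estimates}

Let $\tau\le1$ be such that $T/\tau$ is an integer, and let $f^k$ be the mean of $f$ over $((k-1)\tau,k\tau)$. Starting from $U^0=u_0$ and $V^0=v_0$, we set $g^k=f^k-B(U^{k-1},V^{k-1})$ and determine $V^k\in U$ and $U^k=U^{k-1}+\tau V^k$ from
\begin{align}\label{eq:scheme}
\eta^k:=g^k-\frac{V^k-V^{k-1}}\tau-AU^k-\rD\cE^2(U^{k-1})\in\partial\Psi_{U^{k-1}}(V^k).
\end{align}
This inclusion has a unique solution, namely the minimizer over $U$ of the proper, strictly convex, lower semicontinuous and coercive functional
\begin{align*}
v\mapsto\frac{|v-V^{k-1}|^2+\|U^{k-1}+\tau v\|^2}{2\tau}+\Psi_{U^{k-1}}(v)+\langle\rD\cE^2(U^{k-1}),v\rangle-(g^k,v).
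\end{align*}

The following notion allows us to treat discrete and viscous approximations together.

\begin{defn}\label{def:approx}
Let $u_n\in\cV(0,T)$, $I_n\subset[0,T]$ and $p_n:I_n\to H$ be of one of two types.
\begin{itemize}
\item $I_n=[0,T]$, and $p_n=u_n'$ is weakly continuous.
\item $I_n$ is an equidistant partition with step size $\tau_n\to0$, and $u_n$ is affine with slope $p_n(k\tau_n)$ on $((k-1)\tau_n,k\tau_n)$.
\end{itemize}
Put $\underline t_n(r)=\max(I_n\cap[0,r])$, $\overline t_n(r)=\min(I_n\cap[r,T])$ and $g_n=f-B(u_n\circ\underline t_n,p_n\circ\underline t_n)$. We speak of an \emph{approximating sequence} if the following two conditions hold.
\begin{itemize}[leftmargin=3em]
\item[(A1)] $\|u_n\|,|p_n|\le R$ for some $R$, and $(u_n(0),p_n(0))\to(u_0,v_0)$ in $U\times H$.
\item[(A2)] For every $v\in\cV(0,T)$ with $\Psi_0(v)\in\rL^1(0,T)$, there are $\varepsilon_n(v)\to0$ such that for all $s<t$ in $I_n$,
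\begin{align*}
&\cH(u_n(t),p_n(t))+\cD_{s,t}(u_n)+\ell_{s,t}\big(u_n,g_n,(p_n(s),p_n(t));v\big)-\int_s^t\Psi_{u_n}(v)\dd r\\
&\qquad\le\cH(u_n(s),p_n(s))+\int_s^t(g_n,u_n')\dd r+\varepsilon_n(v).
\end{align*}
\end{itemize}
\end{defn}

\begin{lem}[A priori estimates]\label{le:apriori}
Let $\tau_n\to0$. For large $n$, the piecewise affine interpolants $u_n$ of $(U^k)$, together with $p_n(k\tau_n)=V^k$, form an approximating sequence.
\end{lem}

\begin{proof}
We write $\tau=\tau_n$, $d^k=\tau V^k$, $\cH^k=\cH(U^k,V^k)$ and $Q^k=\frac12|V^k|^2+\frac12\|U^k\|^2$. Testing \eqref{eq:scheme} with $d^k$ gives
\begin{align}\label{eq:test}
\begin{split}
&Q^k+\tau\langle\eta^k,V^k\rangle+\tfrac12|V^k-V^{k-1}|^2+\tfrac12\|d^k\|^2+\langle\rD\cE^2(U^{k-1}),d^k\rangle\\
&\qquad=Q^{k-1}+\tau(g^k,V^k).
\end{split}
\end{align}
Here $\langle\eta^k,V^k\rangle\ge\Psi_{U^{k-1}}(V^k)\ge0$. With $C_1=2C_B+1$, we also have
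\begin{align}\label{eq:work}
\tau(g^k,V^k)-\tfrac12|V^k-V^{k-1}|^2\le\tau|g^k|^2+\tfrac\tau2|V^{k-1}|^2\le2\tau|f^k|^2+C_1\tau(1+\cH^{k-1}).
\end{align}
Let $M:=e^{C_1T}(2+\cH^0+2\|f\|^2_{\rL^2(0,T;H)})$, and suppose that $1+\cH^k\le M$ for all $k<j$. Since $\rD\cE^2$ is bounded on bounded sets, \eqref{eq:test} and \eqref{eq:work} show that $\|U^k\|,|V^k|\le R$ for $k\le j$, with $R$ independent of $j$ and $\tau$. Let $L=L_R$. By \eqref{eq:Taylor},
\begin{align*}
\cE^2(U^k)-\cE^2(U^{k-1})-\langle\rD\cE^2(U^{k-1}),d^k\rangle\le L|d^k|\,\|d^k\|\le\tfrac14\|d^k\|^2+L^2R^2\tau^2 .
\end{align*}
Thus, for $k\le j$,
\begin{align}\label{eq:DEDI}
\cH^k+\tau\langle\eta^k,V^k\rangle+\tfrac12|V^k-V^{k-1}|^2+\tfrac14\|d^k\|^2\le\cH^{k-1}+\tau(g^k,V^k)+L^2R^2\tau^2 .
\end{align}
If $L^2R^2T\tau\le1$, then \eqref{eq:work} and the discrete \textsc{Gronwall} lemma give $1+\cH^j\le M$. By induction, (A1) holds and \eqref{eq:DEDI} is valid for all $k$. Summation yields
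\begin{align}\label{eq:sums}
\sum_k\big(\tau\Psi_{U^{k-1}}(V^k)+|V^k-V^{k-1}|^2+\|d^k\|^2\big)\le C .
\end{align}

We turn to (A2). For $r\in((k-1)\tau,k\tau)$, the inclusion \eqref{eq:scheme} gives
\begin{align*}
\Psi_{U^{k-1}}(V^k)+\langle\eta^k,v(r)\rangle-\Psi_{U^{k-1}}(v(r))\le\langle\eta^k,V^k\rangle .
\end{align*}
We integrate over $(s,t)$ and use \eqref{eq:DEDI}. The result is (A2) after three replacements, whose errors tend to zero uniformly in $s$ and $t$.

First, by Lemma \ref{le:Jensen}, (2.$\Psi$b) and \eqref{eq:sums}, summing over the steps in $(s,t)$,
\begin{align*}
\cD_{s,t}(u_n)\le\sum_k\big((1+C\tau^\gamma)\tau\Psi_{U^{k-1}}(V^k)+L|d^k|\,\|d^k\|\big)\le\sum_k\tau\Psi_{U^{k-1}}(V^k)+C(\tau^\gamma+\tau^{1/2}).
\end{align*}
Second, $\Psi_{U^{k-1}}(v)\le\Psi_{u_n}(v)+C(\tau^\gamma+\tau^{1-\alpha})(1+\Psi_0(v))$ by (2.$\Psi$b).

Third, let $\widehat V$ be the piecewise affine interpolant of $(V^k)$. Then
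\begin{align*}
-\int_s^t(\widehat V',v)\dd r=(p_n(s),v(s))-(p_n(t),v(t))+\int_s^t(\widehat V,v')\dd r .
\end{align*}
By \eqref{eq:sums}, $\widehat V-u_n'$ is $O(\tau^{1/2})$ in $\rL^2(0,T;H)$, and both piecewise constant interpolants of $(U^k)$ differ from $u_n$ by $O(\tau^{1/2})$ in $\rL^2(0,T;U)$. The interpolant of $(f^k)$ converges to $f$ in $\rL^2(0,T;H)$. Hence the integral of $\langle\eta^k,v\rangle$ over $(s,t)$ differs from the term $\ell_{s,t}$ in (A2) by $o(1)$.
\end{proof}

\subsection{Compactness}

\begin{lem}[Compactness]\label{le:comp}
Let $v_0\in\overline K$. Every approximating sequence has a subsequence for which
\begin{align*}
\sup_{t\in I_n}\big(\|u_n(t)-u(t)\|+|p_n(t)-u'(t)|\big)\to0,
\end{align*}
where $u\in\rC([0,T];U)\cap\rC^1([0,T];H)$ is a solution of \eqref{eq:P}.
\end{lem}

\begin{proof}
\textbf{Step 1: the defect.} By the \textsc{Arzel\`a--Ascoli} theorem, we may assume that $u_n\to u$ in $\rC([0,T];H)$ with $u\in\cV(0,T)$, and that $u_n'\wto u'$ and $g_n\wto g$ in $\rL^2(0,T;H)$. Then $u_n(t_n)\wto u(t)$ in $U$ whenever $t_n\to t$.

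For each $t\in(0,T]$, we fix a sequence $h_i\searrow0$ along which both difference quotients of Lemma \ref{le:chain} on $[0,t]$ converge weakly. We denote their limits by $q_0$ and $q(t)$, where $q_0$ may depend on $t$, and we put $q(0):=v_0$. Note that $q=u'$ almost everywhere. For $\sigma\in I_n$, let
\begin{align*}
e_n(\sigma,t)&:=|p_n(\sigma)-q(t)|^2+\|u_n(\sigma)-u(t)\|^2,\\
\delta(t)&:=\limsup_{n\to\infty}\big(e_n(\underline t_n(t),t)+e_n(\overline t_n(t),t)\big).
\end{align*}
The function $\delta$ is bounded and measurable. With $g^\circ:=f-B(u,u')$, we have almost everywhere
\begin{align}\label{eq:defect}
\limsup_{n\to\infty}\big(|u_n'-u'|^2+\|u_n-u\|^2+|g_n-g^\circ|^2\big)\le C\delta .
\end{align}

\textbf{Step 2: the limit inequality.} Let $s_n,t_n\in I_n$ tend to $s<t$. Along a further subsequence, suppose that $(p_n(s_n),p_n(t_n))\wto p=(p_s,p_t)$, and that the total energies at $s_n$ and $t_n$ converge to $H_s$ and $H_t$. We claim that
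\begin{align}\label{eq:limit}
H_t+\cD_{s,t}(u)+\cD^*_{s,t}(u,g,p)\le H_s+\int_s^t(g,u')\dd r+C\int_s^t\delta\dd r,
\end{align}
with $C$ independent of $s$, $t$ and the subsequence.

Take $v\in\cV(s,t)$ with $\int_s^t\Psi_u(v)\dd r<\infty$. By repeated reflection, $v$ extends to a function that is admissible in (A2). We pass to the limit in (A2) on $[s_n,t_n]$. The term $\ell$ converges by Remark \ref{re:basic} ii), and the integral of $\Psi_{u_n}(v)$ converges by (2.$\Psi$b). For the work, we write
\begin{align*}
(g_n,u_n')=(g_n,u')+(g^\circ,u_n'-u')+(g_n-g^\circ,u_n'-u').
\end{align*}
By \eqref{eq:defect} and the reverse \textsc{Fatou} lemma, the last term contributes at most $C\int_s^t\delta\dd r$. The same bound holds for $\Delta$ in Lemma \ref{le:lsc}. Taking the supremum over $v$ proves \eqref{eq:limit}.

\textbf{Step 3: the defect vanishes.} Let $t>0$, $I_n\ni t_n\to t$ and $s_n=s=0$. Then $p_s=v_0$ and $H_s=\cH(u_0,v_0)$. By \eqref{eq:limit}, $\cD_{0,t}(u)$ is finite. So for small $h$, the difference quotient $\partial^hw$ of the constant extension of $u|_{[0,t]}$ lies in $K$ almost everywhere. It follows that $u'\in\overline K$ a.e.\ in $(0,t)$. As $\overline K$ is closed and convex, $q(t)\in\overline K$.

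We insert \eqref{eq:chain2} with $z_s=v_0$ and $z_t=q(t)$ into \eqref{eq:limit}. The work terms cancel, and we are left with
\begin{align*}
\Big(H_t-\cE(u(t))-(p_t,q(t))+\tfrac12|q(t)|^2\Big)+\tfrac12|v_0-q_0|^2\le C\int_0^t\delta\dd r .
\end{align*}
Since $\cE^2$ is weakly continuous, the bracket is the limit of $\frac12e_n(t_n,t)$ along the subsequence. Every subsequence has a further subsequence as in Step 2. Therefore
\begin{align}\label{eq:key}
\limsup_{n\to\infty}e_n(t_n,t)\le2C\int_0^t\delta\dd r\qquad\text{whenever }I_n\ni t_n\to t .
\end{align}
In particular, $\delta(t)\le4C\int_0^t\delta\dd r$, and \textsc{Gronwall}'s lemma gives $\delta=0$. By \eqref{eq:key}, $e_n(t_n,t)\to0$ for every $t>0$.

If $t_n\to0$, we use (A2) on $[0,t_n]$ with a constant function $v\equiv z\in K$. This gives
\begin{align*}
\limsup_{n\to\infty}\big(\tfrac12|p_n(t_n)-z|^2+\cE(u_n(t_n))\big)\le\tfrac12|v_0-z|^2+\cE(u_0).
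\end{align*}
Letting $z\to v_0$, we find $e_n(t_n,0)\to0$ as well.

\textbf{Step 4: conclusion.} We have shown that $(u_n(t_n),p_n(t_n))\to(u(t),q(t))$ in $U\times H$ whenever $I_n\ni t_n\to t$. By a diagonal argument, $(u,q)$ is continuous. By the compactness of $[0,T]$, the convergence is uniform. Hence $u\in\rC^1([0,T];H)$ with $u'=q$, and $g=g^\circ$. Inequality \eqref{eq:limit} with $\delta=0$ is now ``$\le$'' in \eqref{eq:EDB}. The opposite inequality is \eqref{eq:chain3}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Lemmas \ref{le:apriori} and \ref{le:comp} prove ii), and with it the existence of a solution.

Let $u_n$ be as in iii). The balance \eqref{eq:EDB}, Condition (2.B) and \textsc{Gronwall}'s lemma give (A1). Since $\Psi_u\le\Psi_u^n\le\Psi_u+\nu_n\|\cdot\|^2$, the balance for $\Psi^n$ implies (A2) with $\varepsilon_n(v)=\nu_n\int_0^T\|v\|^2\dd r$. So Lemma \ref{le:comp} applies and proves iii). Applied to a constant sequence, it shows that every solution has the regularity claimed in i). \qed

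\subsection{Proof of Theorem \ref{th:sharp}}\label{su:sharp}

Let $0<\lambda_j\to\infty$ and $\|x\|_\theta^2:=\sum_j\lambda_j^{2\theta}x_j^2$. Let $H_\theta$ be the corresponding sequence space. We take $H=\R\times H_0\times H_0$ and $U=\R\times H_1\times H_1$. For $u=(z,x,y)$ and $v=(\dot z,\dot x,\dot y)$ in $U$, we define
\begin{align}\label{eq:Heis}
\Psi_u(v):=|\langle\xi(x),v\rangle|,\qquad\langle\xi(x),v\rangle:=\dot z+\sum_j\lambda_j^{\alpha+\beta}x_j\dot y_j .
\end{align}
Then $|\Psi_u(v)-\Psi_{\tilde u}(v)|\le\|x-\tilde x\|_\alpha\|\dot y\|_\beta$. This is \eqref{eq:model}, and it implies (2.$\Psi$b). Since $\alpha+\beta>1$, there is $a\in H_1$ with $\|a\|_{\alpha+\beta}=\infty$. We choose $u_0=(0,a,0)$ and $v_0=(1,0,0)$.

Suppose that $u$ is a solution on $[0,T]$. By Proposition \ref{pr:consistent} i), $u''+Au=-\omega\,\xi(x)$ for a measurable function $\omega$ with $|\omega|\le1$. That is,
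\begin{align*}
z''+z=-\omega,\qquad x_j(t)=a_j\cos\lambda_jt,\qquad y_j''+\lambda_j^2y_j=-\omega\lambda_j^{\alpha+\beta}x_j .
\end{align*}
The quantities $\zeta_j=y_j'+i\lambda_jy_j$ satisfy
\begin{align*}
|\zeta_j(t)|=\lambda_j^{\alpha+\beta}|a_j|\,\Big|\int_0^t\omega(r)e^{-i\lambda_jr}\cos\lambda_jr\dd r\Big| .
\end{align*}
By the \textsc{Riemann--Lebesgue} lemma, the integral tends to $\frac12\int_0^t\omega\dd r$ as $j\to\infty$. Since $\sum_j|\zeta_j(t)|^2$ is finite while $\|a\|_{\alpha+\beta}=\infty$, this limit must be zero. This holds for every $t$, so $\omega=0$.

Consequently, $y=0$ and $z=\sin t$, and the total energy is constant. But $\cD_{0,t}(u)=\int_0^t|\cos r|\dd r>0$, which contradicts \eqref{eq:EDB}. \qed

\begin{rem}\label{re:area}
i) In this example, the force balance alone determines $u$. The components $z'$ and $y'$, the only ones that enter $\Psi_u(u')$, are smooth. The body slides, and yet no friction force acts on it. So the inclusion fails in the pointwise sense too.

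ii) Let $\alpha+\beta=1$ in \eqref{eq:Heis}. Consider the curves with $x_j=\lambda_j^{-1}\cos\lambda_jt$, $y_j=\lambda_j^{-1}\sin\lambda_jt$, $z=-\int_0^t\cos^2\lambda_jr\dd r$, and all other components zero. They have bounded energy and zero dissipation. Their limit $(-t/2,0,0)$ as $j\to\infty$ has positive dissipation. Thus $\cD$ is not weakly lower semicontinuous on the critical line.
\end{rem}

\section{Applications}\label{se:app}

Let $\Omega\subset\R^d$ be bounded and open, $\Omega_T=\Omega\times(0,T)$, and $\mu>0$. Let $\rho$ be measurable and bounded between two positive constants, and let $\mathbf f\in\rL^2(\Omega_T)^d$. We take
\begin{align*}
U=\rH_0^m(\Omega)^d,\quad\|u\|^2=\mu\int_\Omega|\nabla^mu|^2\dd x,\qquad H=\rL^2(\Omega)^d,\quad|u|^2=\int_\Omega\rho\,u\cdot u\dd x .
\end{align*}
Everything below also holds on the torus, with constant $\rho$ and functions of mean zero.

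\subsection{Strain-gradient solids with a strain-dependent yield set}

For $F\in\R^{d\times d}$, let $\sC(F)\subset\R^{d\times d}$ be compact and convex with $0\in\sC(F)$, and put $\psi(F,G)=\max_{S\in\sC(F)}S:G$. We consider
\begin{align}\label{eq:yield}
\rho\,\partial_{tt}u-\nabla\cdot(\sigma_p+\varphi'(\nabla u))+\mu(-\Delta)^mu=\mathbf f,\qquad\sigma_p\in\partial_G\psi(\nabla u,\nabla\partial_tu).
\end{align}
The flow rule says that $\sigma_p\in\sC(\nabla u)$ and $\sigma_p:\nabla\partial_tu=\psi(\nabla u,\nabla\partial_tu)$. We assume the following.
\begin{itemize}[leftmargin=3.2em]
\item[(4.a)] $0\le\varphi\in\rC^1(\R^{d\times d})$. The map $\varphi'$ is \textsc{Lipschitz} continuous, and so is $\sC$ with respect to the \textsc{Hausdorff} distance. If $m>1+d/2$, local \textsc{Lipschitz} continuity is enough.
\end{itemize}
No convexity of $\varphi$ is required, and $\sC(F)$ may have empty interior. For $m=2$ and $d\ge2$, Condition (4.a) restricts $\varphi$ to quadratic growth, whereas the viscous theory in \cite{Bac23} allows higher growth. We set
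\begin{align*}
\Psi_u(v)=\int_\Omega\psi(\nabla u,\nabla v)\dd x,\qquad\cE^2(u)=\int_\Omega\varphi(\nabla u)\dd x,\qquad B=0,\qquad f=\mathbf f/\rho .
\end{align*}

\begin{thm}\label{th:yield}
Let $m\ge2$ and assume \textnormal{(4.a)}. For all $u_0\in U$ and $v_0\in H$, there are $u\in\rC([0,T];U)\cap\rC^1([0,T];H)$ with these initial values and $\sigma_p\in\rL^2(\Omega_T)^{d\times d}$ such that the following statements hold.
\begin{itemize}
\item[i)] The momentum equation in \eqref{eq:yield} holds in the sense of distributions, and $\sigma_p\in\sC(\nabla u)$ a.e.\ in $\Omega_T$.
\item[ii)] With the constant extension $w$ of $u$, the flow rule holds in the form
\begin{align}\label{eq:flow}
\psi(\nabla u,\nabla\partial^hw)-\sigma_p:\nabla\partial^hw\to0\quad\text{in }\rL^1(\Omega_T)\text{ as }h\to0 .
\end{align}
\item[iii)] For all $0\le s<t\le T$,
\begin{align*}
\cH(u(t),u'(t))+\cD_{s,t}(u)=\cH(u(s),u'(s))+\int_s^t\!\int_\Omega\mathbf f\cdot\partial_tu\dd x\dd r .
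\end{align*}
\end{itemize}
Moreover, let $1\le l\le m$, and add the viscosity $\nu_n(-\Delta)^l\partial_tu$ to \eqref{eq:yield}, where $\nu_n\searrow0$. Then every sequence of finite-energy weak solutions with the data $(u_0,v_0)$ has a subsequence that converges in $\rC([0,T];U)\cap\rC^1([0,T];H)$ to such a function $u$.
\end{thm}

\begin{proof}
Let $\|v\|_X=\|v\|_Y=\|\nabla v\|_{\rL^2}$. Since $m\ge2$, we have $\|\nabla v\|_{\rL^2}^2\le\|v\|_{\rL^2}\|\Delta v\|_{\rL^2}\le C|v|\,\|v\|$. So \eqref{eq:XY} holds with $\alpha=\beta=\frac12$. By (4.a),
\begin{align*}
|\psi(F,G)-\psi(\tilde F,G)|\le L|F-\tilde F|\,|G| .
\end{align*}
If $m>1+d/2$, this is needed only for bounded $F$ and $\tilde F$. The \textsc{Cauchy--Schwarz} inequality now gives (2.$\Psi$b), and (2.E) follows in the same way. Theorem \ref{th:main} provides a solution $u$. By Proposition \ref{pr:consistent} i), it satisfies iii), and $\eta\in\partial\Psi_u(0)$ almost everywhere.

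The set of all $S\in\rL^2(\Omega_T)^{d\times d}$ with $S\in\sC(\nabla u)$ a.e.\ is convex, closed and bounded. Its image under $S\mapsto-\nabla\cdot S$ is therefore convex and weakly compact in $\rL^2(0,T;U^*)$. By measurable selection, the support function of this image is $v\mapsto\int_0^T\Psi_u(v)\dd r$. It dominates $\eta$. The separation theorem shows that $\eta=-\nabla\cdot\sigma_p$ for some $\sigma_p$ in the set. This proves i).

The expression in \eqref{eq:flow} is nonnegative. The integral of its first term is at most $J(w,h)$, which tends to $\cD_{0,T}(u)$. The integral of its second term is $\int_0^T\langle\eta,\partial^hw\rangle\dd r$, which also tends to $\cD_{0,T}(u)$ by \eqref{eq:chain1} and iii). This proves ii).

The last assertion follows from Theorem \ref{th:main} iii) with $\Psi^n_u(v)=\Psi_u(v)+\frac{\nu_n}2\|\nabla^lv\|_{\rL^2}^2$. Indeed, the viscous weak solutions are solutions in our sense by Proposition \ref{pr:consistent} ii) with $V=\rH^l_0(\Omega)^d$ and $q=2$.
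\end{proof}

\subsection{Martensitic transformation in shape-memory alloys}

The model \eqref{eq:SMA} with $\nu=0$ corresponds to $\sC(F)=[-1,1]\,\lambda'(F)$. Here the dissipation is a total variation, and the flow rule can be stated with respect to a measure, much as in \textsc{Anzellotti}'s theory of pairings \cite{Anz83}.

\begin{thm}\label{th:SMA}
Let $m\ge2$, let $\varphi$ be as in \textnormal{(4.a)}, and let $\lambda\in\rC^1(\R^{d\times d})$ have a \textsc{Lipschitz} derivative. Let $(u,\sigma_p)$ be given by Theorem \ref{th:yield}, and put $z=\lambda(\nabla u)$. Then $\sigma_p=\omega\lambda'(\nabla u)$ with $|\omega|\le1$, and $\partial_tz$ is a finite measure on $\Omega_T$. For every $t\in[0,T]$,
\begin{align*}
\cH(u(t),u'(t))+|\partial_tz|(\Omega\times(0,t))=\cH(u_0,v_0)+\int_0^t\!\int_\Omega\mathbf f\cdot\partial_tu\dd x\dd r .
\end{align*}
Furthermore, $\omega=\mathrm{sgn}\,\partial_tz$ holds in the following sense. With $\omega$ extended by zero,
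\begin{align*}
\omega_h(x,t):=\frac1{2h}\int_{t-h}^{t+h}\omega(x,r)\dd r\ \longrightarrow\ \theta:=\frac{\mathrm d\,\partial_tz}{\mathrm d|\partial_tz|}\qquad\text{in }\rL^1(\Omega_T,|\partial_tz|)\text{ as }h\to0 .
\end{align*}
\end{thm}

\begin{proof}
We set $\omega=\sigma_p:\lambda'(\nabla u)/|\lambda'(\nabla u)|^2$ where $\lambda'(\nabla u)\ne0$, and $\omega=0$ elsewhere. Let $w$ and $\bar z$ be the constant extensions of the restrictions of $u$ and $z$ to $[0,t]$. \textsc{Taylor}'s formula and Lemma \ref{le:reg} give
\begin{align}\label{eq:comm}
\big\|\partial^h\bar z-\lambda'(\nabla w):\nabla\partial^hw\big\|_{\rL^1(\Omega\times\R)}\le C\frac{\varpi(w,h)}h\to0 .
\end{align}
Hence $\|\partial^h\bar z\|_{\rL^1}\to\cD_{0,t}(u)$. So $\partial_t\bar z$ is a measure of total variation at most $\cD_{0,t}(u)$. Equality holds because $\partial^h\bar z$ is a time average of $\partial_t\bar z$. Since $z\in\rC([0,T];\rL^1(\Omega))$, this measure does not charge any time slice. Therefore $\cD_{0,t}(u)=|\partial_tz|(\Omega\times(0,t))$, and the energy equality follows from Theorem \ref{th:yield} iii).

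Now take $t=T$. By slicing \cite[Section 3.11]{AFP00}, the function $z(x,\cdot)$ has bounded variation for a.e.\ $x$, and $|\partial_tz|=\mathrm dx\otimes|\partial_tz(x,\cdot)|$. In particular, $\omega_h$ is defined $|\partial_tz|$-almost everywhere. \textsc{Fubini}'s theorem, \eqref{eq:comm} and \eqref{eq:flow} yield
\begin{align*}
\int_{\Omega_T}\omega_h\theta\dd|\partial_tz|=\int_{\Omega_T}\omega\,\partial^h\bar z\dd x\dd r\to|\partial_tz|(\Omega_T).
\end{align*}
Since $|\theta|=1$ and $|\omega_h|\le1$, we have $|\omega_h-\theta|=1-\omega_h\theta$. The claim follows.
\end{proof}

\subsection{Nonexistence without capillarity}

The last example shows that Theorem \ref{th:yield} is false for $m=1$, even if the stored energy is quadratic. Let $\Omega=(\R/2\pi\mathbb Z)^3$, $\rho=\mu=1$, $\varphi=0$ and $\mathbf f=0$. With the convention $(\nabla u)_{ij}=\partial_ju_i$, let
\begin{align*}
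\sC(F)=[-1,1]\,(e_1+F_{21}e_3)\otimes e_1,\qquad\text{so that}\qquad\psi(F,G)=|G_{11}+F_{21}G_{31}| .
\end{align*}
This yield law satisfies (4.a), but it is not of the special form in \eqref{eq:SMA}. Let $a$ be a continuous, nowhere differentiable, $2\pi$-periodic function of mean zero, and let $b$ be its primitive of mean zero. We choose
\begin{align*}
u_0=(0,b(x_1),0),\qquad v_0=(\sin x_1,-a(x_1),0).
\end{align*}

\begin{thm}\label{th:m1}
Let $m=1$ and $T>0$. Suppose that $u\in\cV(0,T)$ and $\sigma_p\in\sC(\nabla u)$ satisfy the momentum equation in \eqref{eq:yield} with these data. Then, for every $t\in(0,T]$,
\begin{align*}
\cH(u(t),u'(t))+\cD_{0,t}(u)>\cH(u_0,v_0).
\end{align*}
Thus there is no solution on any time interval, not even with an energy inequality in place of the balance.
\end{thm}

\begin{proof}
Let $\Box=\partial_{tt}-\Delta$. There is a measurable function $\omega$ with $|\omega|\le1$ such that
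\begin{align*}
\Box u_1=\partial_1\omega,\qquad\Box u_2=0,\qquad\Box u_3=\partial_1(\omega\,\partial_1u_2).
\end{align*}
Hence $u_2=b(x_1-t)$. We denote averages over $(x_2,x_3)$ by a tilde, and we write $\xi=x_1$ and $P_i=(\partial_t-\partial_\xi)\tilde u_i$. Then
\begin{align*}
(\partial_t+\partial_\xi)P_1=\partial_\xi\tilde\omega,\qquad(\partial_t+\partial_\xi)P_3=\partial_\xi\big(\tilde\omega\,a(\xi-t)\big).
\end{align*}
With $\Theta(\xi,t)=\int_0^t\tilde\omega(\xi+r,r)\dd r$, integration along characteristics gives
\begin{align*}
P_1(\xi+t,t)=\sin\xi+\partial_\xi\Theta(\xi,t),\qquad P_3(\xi+t,t)=\partial_\xi\big(a(\xi)\Theta(\xi,t)\big).
\end{align*}
Since $P_i(\cdot,t)\in\rL^2$, both $\Theta(\cdot,t)$ and $a\,\Theta(\cdot,t)$ belong to $\rH^1$. If $\Theta(\cdot,t)$ were nonzero at some point, then $a$ would be of class $\rH^1$ near that point. This is impossible for a nowhere differentiable function. So $\Theta=0$, and therefore $\tilde\omega=0$.

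It follows that $\tilde u=(\sin\xi\sin t,\,b(\xi-t),\,0)$, which is a free wave. By \textsc{Jensen}'s inequality,
\begin{align*}
\cH(u(t),u'(t))\ge\cH(\tilde u(t),\tilde u'(t))=\cH(u_0,v_0).
\end{align*}
As $\partial_1u_2$ does not depend on $(x_2,x_3)$, the same inequality gives
\begin{align*}
\cD_{0,t}(u)\ge\int_0^t\!\int_\Omega|\cos x_1\cos r|\dd x\dd r>0 .\qquad\qedhere
\end{align*}
\end{proof}

\appendix
\section{Appendix}
\subsection{An interpolation estimate}

The following estimate is a standard form of interpolation between $\rH^1(\R;H)$ and $\rL^2(\R;U)$. We use the normalization of Section \ref{se:proof}.

\begin{lem}\label{le:Besov}
For $y\in\rH^1(\R;H)\cap\rL^2(\R;U)$, the seminorm \eqref{eq:N} satisfies
\begin{align*}
N(y,\infty)^2\le C_\alpha\int_\R\big(|y'|^2+\|y\|^2\big)\dd r .
\end{align*}
\end{lem}

\begin{proof}
For $j\in\mathbb Z$, let $y_j$ be the part of $y$ with time frequencies of modulus in $[2^j,2^{j+1})$. Put $c_j^2=\int_\R(|y_j'|^2+\|y_j\|^2)\dd r$. By \textsc{Plancherel}'s theorem, $\sum_jc_j^2$ equals the integral on the right-hand side. For $|k|\le r$, the same theorem gives
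\begin{align*}
\|y_j(\cdot+k)-y_j\|_{\rL^2(\R;U)}&\le2\min\{1,2^jr\}\,c_j,\\
\|y_j(\cdot+k)-y_j\|_{\rL^2(\R;H)}&\le2\min\{1,2^jr\}\,2^{-j}c_j .
\end{align*}
By \eqref{eq:XY} and \textsc{H\"older}'s inequality,
\begin{align*}
r^{\alpha-1}\varpi_X(y,r)\le2\sum_j\kappa(2^jr)\,c_j,\qquad\kappa(x):=\min\{x^\alpha,x^{\alpha-1}\}.
\end{align*}
Since $0<\alpha<1$, both $\sup_r\sum_j\kappa(2^jr)$ and $\int_0^\infty\kappa(x)\,\mathrm dx/x$ are finite. The \textsc{Cauchy--Schwarz} inequality therefore bounds the first term of $N(y,\infty)^2$ by $C_\alpha\sum_jc_j^2$. The second term is treated in the same way, with $1-\alpha$ in place of $\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:consistent}}

We abbreviate $\ell_{s,t}(v)=\ell_{s,t}(u,g,(u'(s),u'(t));v)$. We use the following observation. Suppose that $\eta=g-u''-\rD\cE(u)$ belongs to $\rL^{q^*}(0,T;V^*)$, where $V$ is as in ii), or $V=U$ and $q=2$. Then
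\begin{align}\label{eq:ibp}
\ell_{s,t}(v)=\int_s^t\langle\eta,v\rangle\dd r\qquad\text{for }v\in\cV(s,t)\cap\rL^q(s,t;V).
\end{align}
For $v\in\rC^1([s,t];U\cap V)$, this is an integration by parts. The general case follows by reflecting $v$ and mollifying in time.

\textbf{Ad i).} The functional $\Psi_0$ is finite, convex and lower semicontinuous, and hence continuous. By homogeneity and (2.$\Psi$b), $\Psi_{u(r)}(v)\le C\|v\|$. Since $\cD^*_{0,T}$ is finite, scaling $v$ shows that
\begin{align*}
\ell_{0,T}(v)\le\int_0^T\Psi_u(v)\dd r\le C\|v\|_{\rL^1(0,T;U)} .
\end{align*}
So $\eta\in\rL^\infty(0,T;U^*)$. We test with $v(r)=\phi(r)z$, where $\phi\ge0$ is smooth and $z$ runs through a countable dense subset of $U$. This gives $\eta\in\partial\Psi_u(0)$ almost everywhere. By \eqref{eq:ibp}, $\cD^*_{s,t}=0$. None of this uses the condition $\alpha+\beta\le1$.

If $\alpha+\beta\le1$ and $u'\in\rL^1(s,t;U)$, then Lemma \ref{le:Jensen}, \eqref{eq:EDB} and \eqref{eq:chain1} give $\int_s^t\Psi_u(u')\dd r=\int_s^t\langle\eta,u'\rangle\dd r$. As $\langle\eta,u'\rangle\le\Psi_u(u')$, equality holds almost everywhere. This means that $\eta\in\partial\Psi_u(u')$.

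\textbf{Ad ii).} Let $u$ be a solution, with constant extension $w$. Since $\cD_{0,T}(u)$ is finite, $\partial^hw$ is bounded in $\rL^q(0,T;V)$. Hence $u'\in\rL^q(0,T;V)$. Since $\cD^*_{0,T}$ is finite, $\ell_{0,T}$ is bounded in the norm of $\rL^q(0,T;V)$ on the dense subspace $\cV(0,T)\cap\rL^q(0,T;V)$. So it is represented by some $\eta\in\rL^{q^*}(0,T;V^*)$, and the force balance holds.

Now let $u$ be any curve as in the proposition with $u'\in\rL^q(0,T;V)$ that satisfies the force balance with such an $\eta$. On each interval $[s,t]$, the difference quotients of the constant extension converge to its derivative in $\rL^q(\R;V)$. By the growth condition, $v\mapsto\int\Psi_u(v)\dd r$ is continuous on $\rL^q$. Hence $\cD_{s,t}(u)=\int_s^t\Psi_u(u')\dd r$. By \eqref{eq:ibp} and \eqref{eq:chain1}, the quantity $W$ of Lemma \ref{le:chain} equals $\int_s^t\langle\eta,u'\rangle\dd r$. By density, \eqref{eq:EDB} is thus equivalent to
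\begin{align*}
\sup_{v\in\rL^q(s,t;V)}\int_s^t\big(\langle\eta,v\rangle-\Psi_u(v)\big)\dd r=\int_s^t\big(\langle\eta,u'\rangle-\Psi_u(u')\big)\dd r .
\end{align*}
Since $V$ is separable, this holds if and only if $\eta\in\partial\Psi_u(u')$ a.e.\ in $(s,t)$. Both implications follow. \qed

\end{document}
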